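# Filling knots in all ranks and all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every closed 3-manifold $M$, orientable or not, contains a hyperbolic knot $K$ with the following property. Every finite tuple in $\pi_1(M\setminus K)$ either freely generates a free group or is Nielsen equivalent to a tuple with an entry that is trivial in $\pi_1M$. The knot can be chosen in any free homotopy class. It is filling for both of Freedman and Krushkal's definitions of a spine, and it is full rank-$n$ filling for all $n$ at once. We construct connected codimension-two submanifolds with the same property in every closed smooth manifold of dimension at least three. We also prove that a compact 3-manifold with boundary has a filling knot exactly when its interior contains a filling 1-complex.

## 1. Introduction

Ambient manifolds are smooth, compact and connected. A *link* in $M$ is a closed codimension-two submanifold of the interior of $M$. The letter $F$ always denotes a free group of finite rank. An element of $F$ is *primitive* if it belongs to a basis.

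### Previous results

Freedman and Krushkal [FK] give two definitions of a *spine* of a 3-manifold $M$.

- **(a)** A connected graph in $M$ of least first Betti number whose fundamental group surjects onto $\pi_1M$.
- **(b)** A handlebody in $M$ (or its core graph) whose fundamental group surjects onto $\pi_1M$, but no longer does so after the handlebody is cut along any non-separating disc.

A link or 1-complex $L$ is *filling* if $\pi_1\Gamma\to\pi_1(M\setminus L)$ is injective for every spine $\Gamma$ disjoint from $L$. Question Q4 of [FK] asks, for each definition, whether every compact 3-manifold contains a filling link. Freedman and Krushkal point out that (b) is the harder version, since it allows more spines.

The known results concern definition (a) and closed orientable 3-manifolds.

- Leininger and Reid [FK, Appendix] found filling links when $\pi_1M$ has rank 2. Stagner [Sg] did so in rank 3.
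- Leininger and Wu [LW1] found hyperbolic filling links in every closed orientable 3-manifold.
- Leininger and Wu [LW2] then found filling *knots* in every closed orientable 3-manifold.

Following a suggestion of Biringer, Leininger and Wu prove somewhat more. A homomorphism $F\to\pi_1M$ has *full rank* if its image has the same rank as $F$. A link $L$ is *full rank-$n$ filling* if every lift to $\pi_1(M\setminus L)$ of a full rank homomorphism with $\operatorname{rank}F\le n$ is injective. For each $n$ they construct a full rank-$n$ filling link [LW1] and knot [LW2]. These depend on $n$, because the proofs use a theorem of Kapovich and Weidmann [KW] whose constant depends on the rank.

### New results

Call a homomorphism $\psi\colon F\to\pi_1M$ *irreducible* if its kernel contains no primitive element.

**Definition.** A link $L\subset M$ is *strongly filling* if a homomorphism $F\to\pi_1(M\setminus L)$ is injective whenever its composite with $\pi_1(M\setminus L)\to\pi_1M$ is irreducible.

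There is no bound on the rank of $F$ and no surjectivity assumption. No link can force injectivity for a larger class of homomorphisms $\psi$. Indeed, if $\psi$ kills a primitive element, then so does one of its lifts.

**Theorem A.** *Let $M$ be a closed 3-manifold, orientable or not. Every nonempty link in $M$ is homotopic to a strongly filling link whose complement has a complete hyperbolic metric of finite volume.*

*In particular, every free homotopy class contains a hyperbolic knot that is filling in both senses (a) and (b), and is full rank-$n$ filling for every $n$.*

**Theorem B.** *Every closed manifold of dimension $d\ge3$ contains a connected strongly filling link.*

When $M$ has boundary, Q4 can have a negative answer. Let $\Sigma\ne S^2$ be a closed surface and $M=\Sigma\times[0,1]$. A minimal generating set of $\pi_1\Sigma$ gives a spine in $\Sigma\times\{0\}$. It misses every link, and it is never injective in the complement, because $\pi_1\Sigma$ is not free. The next theorem shows that a knot still does everything that a 1-complex can do.

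**Theorem C.** *Every compact manifold $M$ of dimension $d\ge3$ contains a connected link $L$ with the following property. Let $\psi\colon F\to\pi_1M$ be a homomorphism. Suppose there is a compact subpolyhedron $\Theta\subset\operatorname{int}M$ of codimension at least two such that every lift of $\psi$ to $\pi_1(M\setminus\Theta)$ is injective. Then every lift of $\psi$ to $\pi_1(M\setminus L)$ is injective.*

*In particular, for either definition of spine, a compact 3-manifold has a filling knot if and only if its interior contains a filling 1-complex.*

Compared with [LW2], we obtain one knot for all ranks, definition (b), any prescribed homotopy class, non-orientable manifolds, manifolds with boundary, and all higher dimensions. Uniformity in the rank is a real issue. For example, let $\Sigma$ be a closed surface of genus two. Its finite covers give non-injective full rank homomorphisms $F\to\pi_1(\Sigma\times S^1)$ of unbounded rank. We make no claims about essential systole, the other subject of [LW1, LW2].

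In dimension three the basic construction is explicit. Take an Euler circuit in the dual graph of any triangulation. It passes twice through each tetrahedron. Tie those two strands, running in parallel, into a trefoil. The resulting knot is strongly filling (Corollary 7).

The proof of injectivity uses no hyperbolic geometry. It starts from the observation of [FK, Lemma 1] that the core of a Heegaard handlebody is filling. It proceeds by folding of trees, in the tradition of Stallings [St], Bestvina–Feighn [BF] and Weidmann [We]. The idea of placing a tangle in each tetrahedron is used in [LW1]. The construction in higher dimensions adapts the Kan–Thurston construction [KT], in the simplex-by-simplex form due to Maunder [Ma].

We first check that strongly filling implies the earlier notions.

**Lemma 1.** *Every full rank homomorphism, and in particular the one induced by an (a)-spine, is irreducible. A handlebody $V$ in a 3-manifold $M$ is a (b)-spine if and only if $\psi\colon\pi_1V\to\pi_1M$ is surjective and irreducible.*

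*Proof.* A homomorphism that kills a primitive element has image of smaller rank. This gives the first statement.

Nielsen moves are realised by handle slides. Hence every basis of $\pi_1V$ is carried by the 1-handles of a handle decomposition of $V$ with one 0-handle. If $\psi$ kills a primitive element, we can therefore cut a handle without changing the image.

Conversely, suppose surjectivity survives cutting along a non-separating disc. Then $\pi_1V=A*\langle t\rangle$ with $\psi(t)=\psi(a)$ for some $a\in A$. So $\psi$ kills the primitive element $ta^{-1}$. ∎

## 2. Admissible homomorphisms

Fix a compact manifold $M$ of dimension $d\ge3$ and put $\pi=\pi_1M$. Fix a simplicial triangulation in which each simplex meets $\partial M$ in a single face or not at all. Any barycentric subdivision has this property. Put
$$M_0=M^{(1)}\cup\partial M,$$
where $M^{(1)}$ is the 1-skeleton. The map $\pi_1M_0\to\pi$ is surjective.

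Call $\psi\colon F\to\pi$ *admissible* if every lift of $\psi$ to $\pi_1M_0$ is injective.

**Lemma 2.**

1. *Conjugates of admissible homomorphisms are admissible. So are their restrictions to free factors.*
2. *Admissible homomorphisms are irreducible.*
3. *If $M$ is closed, irreducible homomorphisms are admissible.*

*Proof.* Since $\pi_1M_0\to\pi$ is surjective, conjugating elements lift, and a lift defined on a free factor extends to $F$. This gives (1). If $\psi$ kills a primitive element, then so does some lift. This gives (2).

If $M$ is closed, then $\pi_1M_0$ is free. By Nielsen's theorem [LS, Proposition I.2.12], a non-injective homomorphism from $F$ to a free group kills a primitive element. This gives (3). ∎

A *group over $\pi$* is a group $G$ with a homomorphism $p\colon G\to\pi$. We call $\varphi\colon F\to G$ admissible if $p\varphi$ is admissible. A subgroup $H\le G$ is

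- *visible* in $G$ if, for every admissible $\varphi\colon F\to G$, the subgroup $\varphi^{-1}(H)$ is trivial or contains a primitive element of $F$;
- *avoided* in $G$ if $\varphi^{-1}(H)$ is trivial for every admissible $\varphi\colon F\to G$.

Both notions are invariant under conjugation, so we usually suppress base points. We will use two observations repeatedly.

- **(O1)** If $p(H)=1$, then $H$ is visible if and only if it is avoided. This follows from Lemma 2(2).
- **(O2)** If $G$ has an avoided subgroup, then every admissible homomorphism to $G$ is injective.

## 3. Visibility in amalgamated products

We use standard Bass–Serre theory [Se]. In particular, if $F$ acts on a tree and acts freely on its set of unoriented edges, then every vertex stabiliser is a free factor of $F$.

**Lemma 3.** *Let $F$ act without inversions on a tree $S$. Assume that whenever a free factor $A$ of $F$ fixes a vertex $v$, no nontrivial element of $A$ fixes an edge at $v$. Then $F$ acts freely on the edges of $S$.*

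*Proof.* Consider pairs $(R,h)$ of the following kind. The tree $R$ carries an $F$-action that is free on edges and has finitely many edge orbits. The map $h\colon R\to S$ is equivariant and simplicial, and is allowed to collapse edges. Such pairs exist: subdivide a Cayley tree of $F$. Choose a pair with the fewest edge orbits.

The map $h$ collapses no edge. Otherwise we could collapse the whole orbit of that edge in $R$ and obtain a smaller pair.

Suppose that distinct edges $e,e'$ at a vertex $x$ of $R$ have the same image.

If they lie in different orbits, fold $ge$ onto $ge'$ for every $g\in F$. The result of an equivariant fold is a tree [St, BF], and $h$ factors through it. The only identifications of edges are the pairs $\{ge,ge'\}$, so $F$ still acts freely on edges. There is one orbit fewer, contradicting minimality.

If instead $e'=ge$, then $g\neq1$ preserves $h(e)$, and hence fixes it pointwise. So $gx$ is an endpoint of $e'$ with $h(gx)=h(x)$. Since $h$ is injective on $e'$, we get $gx=x$. Now $\operatorname{Stab}(x)$ is a free factor fixing $h(x)$, and its element $g$ fixes an edge at $h(x)$. This contradicts the hypothesis.

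Thus $h$ is locally injective, and so it embeds $R$ as an invariant subtree of $S$.

Suppose that $g\ne1$ fixes an edge of $S$. That edge is not in $h(R)$. The element $g$ fixes pointwise the shortest path that starts in $h(R)$ and ends with that edge. If this path starts at $h(x)$, then $g\in\operatorname{Stab}(x)$, and $g$ fixes an edge at $h(x)$. This again contradicts the hypothesis. ∎

The next lemma is the main step.

**Lemma 4.** *Let $G=G'*_PT$ be a group over $\pi$ with $p(T)=1$. Suppose that $P$ is visible in $G'$. Let $H\le G'$ be visible in $G'$. Then:*

1. *$H$ is visible in $G$.*
2. *If $P\le H$, then $H^+=\langle H,T\rangle$ is visible in $G$.*

*Proof.* Let $S$ be the Bass–Serre tree. Its base edge $e_0$ has stabiliser $P$, and its endpoints $v_0,w_0$ have stabilisers $G',T$. Let $\varphi\colon F\to G$ be admissible, and let $F$ act on $S$ through $\varphi$.

We check the hypothesis of Lemma 3. Let a free factor $A$ fix an endpoint of an edge. After conjugating $\varphi$, we may assume that the edge is $e_0$.

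- If $A$ fixes $w_0$, then $p\varphi(A)=1$. So $A=1$ by Lemma 2(2).
- If $A$ fixes $v_0$, then $\varphi|_A$ is an admissible homomorphism to $G'$. By (O1), $P$ is avoided in $G'$. So no nontrivial element of $A$ fixes $e_0$.

Hence $F$ acts freely on the edges of $S$, and all its vertex stabilisers are free factors. The stabilisers of the vertices $gw_0$, for $g\in G$, are killed by $p\varphi$, so they are trivial.

(1) The group $A=\varphi^{-1}(G')$ is the stabiliser of $v_0$, so it is a free factor. Hence $\varphi|_A$ is admissible. Therefore $\varphi^{-1}(H)$ is trivial or contains a primitive element of $A$. Such an element is primitive in $F$.

(2) Put $B=\varphi^{-1}(H^+)$ and assume that $B\ne1$. The union $S^+$ of the edges $ge_0$ with $g\in H^+$ is connected, because $H$ fixes $v_0$ and $T$ fixes $w_0$. So $S^+$ is a $B$-invariant subtree. Since $P\le H$, the normal form theorem gives $H^+\cap G'=H$.

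Suppose first that some nontrivial $b\in B$ fixes a vertex of $S^+$. That vertex must be $gv_0$ for some $g\in H^+$. Then
$$\varphi(b)\in g(H^+\cap G')g^{-1}=gHg^{-1}.$$
By (1), the subgroup $\varphi^{-1}(gHg^{-1})\le B$ contains a primitive element.

Otherwise $B$ acts freely on $S^+$. We claim that two edges of $S^+$ in the same $F$-orbit are in the same $B$-orbit. Indeed, suppose that $\varphi(u)ge_0=g'e_0$ with $g,g'\in H^+$. Then $\varphi(u)\in g'Pg^{-1}\subset H^+$, so $u\in B$.

The graph $S^+/B$ has fundamental group $B\ne1$, so it contains an embedded circuit. Lift the circuit to a segment $[x,bx]$ with $b\in B$. The edges of this segment lie in distinct $B$-orbits, and hence in distinct $F$-orbits.

Choose one of these edges, $e$, and collapse all edges of $S$ outside the orbit $Fe$. On the resulting tree, $F$ acts freely and transitively on edges. The element $b$ carries one endpoint $\bar x$ of $e$ to the other. So the quotient graph is a single loop, and
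$$F=\operatorname{Stab}(\bar x)*\langle b\rangle .$$
Thus $b\in B$ is primitive. ∎

## 4. A local criterion

A *model* of the triangulated manifold $M$ is a CW complex $X$ with a map $r\colon X\to M$ and the following structure. The complex $X$ is the union of nonempty connected subcomplexes $X(\sigma)$, one for each simplex $\sigma$, with
$$X(\sigma)\cap X(\tau)=X(\sigma\cap\tau),\qquad r(X(\sigma))\subset\sigma .$$
Here $X(\emptyset)=\emptyset$. For a subcomplex $J$ of $M$ put $X(J)=\bigcup_{\sigma\subset J}X(\sigma)$. This is connected if $J$ is. We require two conditions.

- **(M1)** We have $X(M_0)=M_0\times O$, where $O$ is a point or a circle. On this subspace $r$ is the projection, and $X(\sigma)=\sigma\times O$ for $\sigma\subset M_0$.
- **(M2)** For each simplex $\sigma\not\subset M_0$, the map $\pi_1X(\partial\sigma)\to\pi_1X(\sigma)$ is injective.

List the simplices not contained in $M_0$ as $\sigma_1,\dots,\sigma_N$, in order of non-decreasing dimension. Put $M_i=M_0\cup\sigma_1\cup\dots\cup\sigma_i$ and $G_i=\pi_1X(M_i)$. Each $G_i$ is a group over $\pi$ via $r$. For each simplex $\tau$, the complex $\tau\cap M_i$ is connected, since it contains the 1-skeleton of $\tau$.

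**Proposition 5.** *For every $i$ and every simplex $\tau$, the map $\pi_1X(\tau\cap M_i)\to G_i$ is injective, and its image is avoided in $G_i$. Consequently, every admissible homomorphism $F\to\pi_1X$ is injective.*

*Proof.* The image dies in $\pi$, because $r(X(\tau))\subset\tau$. By (O1), it suffices to prove injectivity and visibility. We use induction on $i$.

*The case $i=0$.* Put $J=\tau\cap M_0$. We claim that $\pi_1J$ embeds as a free factor of $\pi_1M_0$. Let $J^+$ be the union of $J$ with the component of $\partial M$ that meets $\tau$, if there is one. That component meets $J$ in a simplex, so $\pi_1J$ is a free factor of $\pi_1J^+$. The complex $M_0$ is obtained from the disjoint union of $J^+$ and the remaining boundary components by adding vertices and edges. So $\pi_1J^+$ is a free factor of $\pi_1M_0$, and the claim follows.

Now let $\varphi\colon F\to G_0=\pi_1M_0\times\pi_1O$ be admissible. Its first coordinate $\varphi_1$ is injective, by the definition of admissibility. By the Kurosh subgroup theorem,
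$$\varphi^{-1}(\pi_1J\times\pi_1O)=\varphi_1^{-1}(\pi_1J)$$
is a free factor of $F$. It is therefore trivial or contains a primitive element.

*The inductive step.* Put $P=\pi_1X(\partial\sigma_i)$ and $T=\pi_1X(\sigma_i)$. We have $\partial\sigma_i=\sigma_i\cap M_{i-1}$. By induction, $P$ embeds in $G_{i-1}$ as a visible subgroup. It embeds in $T$ by (M2). So
$$G_i=G_{i-1}*_PT,$$
and $T$ dies in $\pi$. By induction, $H=\pi_1X(\tau\cap M_{i-1})$ is a visible subgroup of $G_{i-1}$.

If $\sigma_i\not\subset\tau$, then $\tau\cap M_i=\tau\cap M_{i-1}$, and Lemma 4(1) applies.

If $\sigma_i\subset\tau$, take the base point in $X(\partial\sigma_i)$. Then $P\le H$ and $\pi_1X(\tau\cap M_i)=H*_PT$. By the normal form theorem, this group embeds in $G_i$ with image $\langle H,T\rangle$. Lemma 4(2) applies.

The last assertion follows from (O2) with $i=N$. ∎

## 5. Dimension three

In this section $M$ is a closed triangulated 3-manifold. By Lemma 2, admissible means irreducible.

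### Explicit strongly filling knots

**Theorem 6.** *Let $L\subset M$ be a link that misses the 1-skeleton and is transverse to the triangles. Suppose that $L$ meets every triangle, and that $\pi_1(\partial\sigma\setminus L)\to\pi_1(\sigma\setminus L)$ is injective for every tetrahedron $\sigma$. Then $L$ is strongly filling.*

*Proof.* Let $X$ be the complement of a thin open tubular neighbourhood of $L$. Put $X(\sigma)=X\cap\sigma$, and let $r$ be the inclusion. Condition (M1) holds with $O$ a point.

If $\sigma$ is a triangle, then $X(\sigma)$ is a disc with at least one hole, so its outer boundary is $\pi_1$-injective. If $\sigma$ is a tetrahedron, then (M2) is the hypothesis. Now apply Proposition 5. ∎

Here is a tangle with the required property. In a 3-ball, take a proper arc with a trefoil tied in it. Let $D^2\times I$ be a tubular neighbourhood of the arc. Replace the arc by two parallel strands $t=\{z_1,z_2\}\times I$.

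The complement of $t$ in the ball is the union of a trefoil exterior and $(D^2\setminus\{z_1,z_2\})\times I$ along a meridional annulus. Its group is therefore
$$\Lambda*_{\langle\mu\rangle}W .$$
Here $\Lambda$ is the trefoil group, $W=\langle a,b\rangle$ is free, and $\mu=ab$ is a meridian of the trefoil.

The four-punctured boundary sphere has group $W*_{\langle\mu\rangle}W$. Its two factors map to $W$ and to $\lambda W\lambda^{-1}$, where $\lambda\in\Lambda$ is a longitude. The element $\lambda$ commutes with $\mu$ and does not lie in $\langle\mu\rangle$. Hence reduced words map to reduced words, and the boundary group injects.

**Corollary 7.** *There is a strongly filling knot $K\subset M$ that meets each triangle once and meets each tetrahedron in a copy of $t$.*

*Proof.* The dual graph of the triangulation is connected and 4-valent, so it has an Euler circuit. The circuit divides the four faces of each tetrahedron into two pairs. In each tetrahedron insert a copy of $t$ whose strands join the barycentres of paired faces. The strands form a single closed curve, and Theorem 6 applies. ∎

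### Proof of Theorem A

A compact connected 3-manifold other than a ball is *excellent* if it satisfies three conditions. It is $P^2$-irreducible and boundary-irreducible. It contains a two-sided proper incompressible surface. Every connected proper incompressible surface of Euler characteristic zero in it is boundary-parallel.

By Thurston's hyperbolisation theorem [Th], the interior of an excellent link exterior has a complete hyperbolic metric of finite volume. We use two results of Myers, neither of which assumes orientability.

- **(My1)** [My, Theorem 1.1]. Let $J$ be a nonempty compact proper 1-manifold in a compact connected 3-manifold. Suppose that $J$ meets each boundary sphere at least twice and each boundary projective plane at least once. Then $J$ is homotopic rel $\partial J$ to a proper 1-manifold with excellent exterior.
- **(My2)** [My, Lemma 2.1]. Split a compact connected 3-manifold $V$ along a compact proper two-sided surface $S$, obtaining $V'$. Suppose that each component of $V'$ is excellent and that each component of $S$ has negative Euler characteristic. Suppose also that the two copies of $S$, and the closure of their complement in $\partial V'$, are incompressible in $V'$. Then $V$ is excellent.

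Let $J_1\cup\dots\cup J_k$ be the given link. Let $K$ be the knot of Corollary 7, and let $X$ be its exterior, regarded as a model. Let $\Delta=\sigma_N$ be the last tetrahedron.

Outside $\Delta$, the knot $K$ consists of two arcs $\beta_1,\beta_2$. Their exterior in $M\setminus\operatorname{int}\Delta$ is $E=X(M_{N-1})$. The surface $\partial E$ is connected and has Euler characteristic $-2$. It contains the four-holed sphere $S_0=X(\partial\Delta)$. By Proposition 5,
$$\pi_1S_0\text{ is avoided in }\pi_1E.\tag{$*$}$$

*Construction.* Choose a proper arc $\alpha\subset E$ with both endpoints in the interior of $S_0$. Choose three disjoint proper arcs in $\Delta$ that join $\alpha,\beta_1,\beta_2$ into a single circle.

Since $E$ contains the 1-skeleton, $\pi_1E\to\pi$ is surjective. So we can choose $\alpha$ to make this circle homotopic to $J_1$. For the same reason, we can choose disjoint circles $J_2',\dots,J_k'$ in $\operatorname{int}E\setminus\alpha$ that are homotopic in $M$ to $J_2,\dots,J_k$.

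Apply (My1) twice. After homotopies rel endpoints, $\alpha\cup J_2'\cup\dots\cup J_k'$ has excellent exterior $E_1$ in $E$, and the three arcs have excellent exterior $E_2$ in $\Delta$. Let $L$ be the union of all these arcs and circles with $\beta_1\cup\beta_2$. It is a link homotopic to the given one. Its exterior is $E_1\cup_SE_2$, where $S\subset S_0$ is a six-holed sphere.

*Hyperbolicity.* For $j=1,2$, the component of $\partial E_j$ containing $S$ is the union of $S$ and three annuli with non-separating cores. So $S$ and these annuli are $\pi_1$-injective in that component. Every component of $\partial E_j$ is $\pi_1$-injective in $E_j$, by boundary-irreducibility and the loop theorem. Thus (My2) applies, and $L$ has excellent exterior. Hence $L$ is hyperbolic.

*Strong filling.* The previous paragraph also shows that
$$\pi_1(M\setminus L)=\pi_1E_1*_{\pi_1S}\pi_1E_2 .$$
The group $\pi_1E_2$ dies in $\pi$, because $E_2\subset\Delta$.

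Let $\varphi\colon F\to\pi_1E_1$ be admissible, and let $q\colon\pi_1E_1\to\pi_1E$ be induced by inclusion. Then $q\varphi$ is admissible, and $(*)$ gives
$$\varphi^{-1}(\pi_1S)\subset(q\varphi)^{-1}(\pi_1S_0)=1 .$$
So $\pi_1S$ is avoided in $\pi_1E_1$. Apply Lemma 4(1) with $H=P=\pi_1S$, and then (O1). It follows that $\pi_1S$ is avoided in $\pi_1(M\setminus L)$. By (O2), $L$ is strongly filling.

The last sentence of Theorem A is the case $k=1$, combined with Lemma 1. ∎

## 6. All dimensions

We return to a compact manifold $M$ of dimension $d\ge3$, triangulated as in Section 2. Theorems B and C will follow from the next result.

**Theorem 8.** *There is a nonempty connected link $L\subset M$ such that every admissible homomorphism $F\to\pi_1(M\setminus L)$ is injective.*

We build an abstract model $X$, obtain a link from it by transversality, and then connect the components of the link. We use two embedding theorems.

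- Every countable group embeds in a countable acyclic group [BDH]. A group is *acyclic* if it has the integral homology of a point.
- Every countable group embeds in a finitely generated simple group [LS, §IV.3].

We also use a standard consequence of the mapping cylinder construction. Let $V$ be a countable connected complex and $A$ a countable group. Then any homomorphism $\pi_1V\to A$ is induced by an inclusion of $V$ as a subcomplex of a countable $K(A,1)$.

### 6.1. An extension lemma

A *marked complex* is a triple $(X,Y,\ell)$ with the following properties. The spaces $X$ and $Y$ are nonempty countable connected CW complexes. The complex $X$ contains $Y\times S^1$ as a subcomplex. The map $\ell\colon X\to S^1$ restricts to the projection on $Y\times S^1$. Put
$$\widehat X=X\cup_{Y\times S^1}(Y\times D^2).$$
Take a base point $(y,1)\in Y\times S^1$, and let $m\in\pi_1X$ be the class of $\{y\}\times S^1$. One should think of $X$ as a link exterior and of $m$ as its meridian.

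**Lemma 9.** *Every marked complex $(X,Y,\ell)$ is contained in a marked complex $(X',Y',\ell')$, with $X\cap(Y'\times S^1)=Y\times S^1$ and $\ell'|_X=\ell$, such that:*

1. *$\pi_1X\to\pi_1X'$ is injective;*
2. *$\widehat{X'}$ is contractible;*
3. *every element of $\pi_1X'$ lies in a finitely generated subgroup that contains $m$ and equals the normal closure of $m$ in that subgroup.*

*Proof.* Let $D$ be the image of $\pi_1(Y\times\{1\})$ in $\pi_1X$. It commutes with $m$, and we have $\ell_*(D)=0$ and $\ell_*(m)=1$. So the image of $\pi_1(Y\times S^1)$ is $D\times\langle m\rangle$, with $\langle m\rangle$ infinite cyclic.

Embed $D$ in a countable acyclic group $C$. Enlarge $Y$ to $Y'=K(C,1)$ so that the inclusion induces $\pi_1Y\to D\to C$. Put
$$X_1=X\cup_{Y\times S^1}(Y'\times S^1),$$
and extend $\ell$ by the projection. The maps from $\pi_1(Y\times S^1)$ to the groups of the two pieces have the same kernel. So van Kampen's theorem gives
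$$\pi_1X_1=\pi_1X*_{D\times\langle m\rangle}(C\times\langle m\rangle).$$
In particular, $\pi_1X$ embeds in $\pi_1X_1$.

Choose a chain of groups
$$\pi_1X_1\le A_1\le C_1\le A_2\le C_2\le\cdots,$$
where each $A_j$ is finitely generated and simple, and each $C_j$ is countable and acyclic. The union $A$ is acyclic, because homology commutes with directed unions.

Enlarge $X_1$ to $X'=K(A\times\mathbb Z,1)$ so that the inclusion induces the injection $g\mapsto(g,\ell_*g)$. This gives (1). By homotopy extension, $\ell$ extends to a map $\ell'\colon X'\to S^1$ that induces the projection $A\times\mathbb Z\to\mathbb Z$.

The meridian is now the element $(m,1)$. Each $A_j$ is infinite and simple, so it has trivial centre. Hence the normal closure of $(m,1)$ in $A_j\times\mathbb Z$ contains a nontrivial element $([m,a],0)$. It therefore contains $A_j\times\{0\}$, and so it is all of $A_j\times\mathbb Z$. This proves (3). It also shows that
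$$\pi_1\widehat{X'}=(A\times\mathbb Z)/\langle\!\langle (m,1)\rangle\!\rangle=1.$$

Since $A$ and $C$ are acyclic, $\ell'$ induces homology isomorphisms from both $X'$ and $Y'\times S^1$ to $S^1$. So $H_*(X',Y'\times S^1)=0$. By excision, $\widehat{X'}$ has the homology of $Y'\times D^2$, which is that of a point. A simply connected acyclic CW complex is contractible. This proves (2). ∎

### 6.2. The model and the link

For $\sigma\subset M_0$, put $Y(\sigma)=\sigma$ and $X(\sigma)=\sigma\times S^1$, and let $\ell$ be the projection.

Treat the remaining simplices $\sigma$ in order of dimension. Each has connected boundary. So the unions $X(\partial\sigma)$ and $Y(\partial\sigma)$ over its proper faces form a marked complex. Let $(X(\sigma),Y(\sigma))$ be an extension given by Lemma 9, using new cells for each $\sigma$.

Let $X$ and $Y$ be the unions over all simplices. Then $\widehat X=\bigcup_\sigma\widehat{X(\sigma)}$. We define two maps, one simplex at a time.

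- Since simplices are contractible, the projection $M_0\times D^2\to M_0$ extends to $r\colon\widehat X\to M$ with $r(\widehat{X(\sigma)})\subset\sigma$.
- By Lemma 9(2), the map $x\mapsto(x,1)$ on $M_0$ extends to $f\colon M\to\widehat X$ with $f(\sigma)\subset\widehat{X(\sigma)}$.

The composite $rf$ carries each simplex into itself, so it is homotopic to the identity.

By Lemma 9(1), $(X,r|_X)$ is a model of $M$. Put $Q=\pi_1X$, based at $(v,1)$ for a vertex $v$ of $M$. By Proposition 5, every admissible homomorphism $F\to Q$ is injective. Also $r_*(m)=1$.

A co-oriented link $L$ has *positive meridians*. These are the elements of $\pi_1(M\setminus L)$ freely homotopic to a positively oriented small normal circle. A *good pair* $(L,\rho)$ is a co-oriented link $L\subset M$ with a homomorphism $\rho\colon\pi_1(M\setminus L)\to Q$ such that

- $r_*\rho\colon\pi_1(M\setminus L)\to\pi$ is induced by inclusion;
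- $\rho$ sends each positive meridian to a conjugate of $m$.

Let $(L,\rho)$ be a good pair, and let $\varphi\colon F\to\pi_1(M\setminus L)$ be admissible. Then $\rho\varphi$ is admissible, hence injective, and so $\varphi$ is injective. To prove Theorem 8, it therefore suffices to find a good pair with $L$ nonempty and connected.

We first show that a good pair exists. The set $U=f^{-1}(Y\times\operatorname{int}D^2)$ is open and misses $\partial M$. Write $f=(f_1,f_2)$ on $U$. The set $\{|f_2|\le\frac12\}$ is compact. After a small homotopy of $f_2$ with compact support in $U$, we may assume that $f_2$ is smooth near its zero set and has $0$ as a regular value.

Then $L=f_2^{-1}(0)$ is a co-oriented link. The map $f$ sends $M\setminus L$ into $\widehat X\setminus(Y\times\{0\})$, which deformation retracts to $X$. Let $\rho$ be the induced homomorphism. The first condition holds because $rf\simeq\mathrm{id}$. The second holds because $f_2$ has local degree one on each normal disc.

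### 6.3. Making the link connected

Call a finite set $\Omega$ of conjugates of $m$ in $Q$ *coherent* if its elements are all conjugate to one another within $\langle\Omega\rangle$.

**Lemma 10.** *Every finite set of conjugates of $m$ is contained in a coherent set.*

*Proof.* The union of two intersecting coherent sets is coherent. So lying in a common coherent set is an equivalence relation $\sim$ on the conjugacy class of $m$. It suffices to show that there is only one equivalence class.

The relation is invariant under conjugation. Hence
$$Q'=\{g\in Q: gmg^{-1}\sim m\}$$
is a subgroup. We show that $Q'=Q$.

The group $Q$ is an iterated amalgam, as in the proof of Proposition 5. It is generated by $\pi_1(M_0\times S^1)$ and the groups $\pi_1X(\sigma_i)$. We join each $X(\sigma_i)$ to the base point by a path in $M_0\times\{1\}$. The meridian of each $X(\sigma_i)$ is then the same element $m\in Q$.

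The group $\pi_1(M_0\times S^1)$ centralises $m$, so it lies in $Q'$.

Let $g\in\pi_1X(\sigma_i)$. By Lemma 9(3), $g$ lies in a subgroup $H\ni m$ that is generated by finitely many $H$-conjugates of $m$. These conjugates, together with $m$ and $gmg^{-1}$, form a coherent set. So $g\in Q'$. ∎

We modify good pairs by two moves.

**Adding a sphere.** Let $x$ be any conjugate of $m$. Add to $L$ an unknotted co-oriented $(d-2)$-sphere in a small ball disjoint from $L$. The group of the complement becomes $\pi_1(M\setminus L)*\mathbb Z$, where $\mathbb Z$ is generated by a positive meridian of the sphere. Send this meridian to $x$. Since $r_*(x)=1$, the result is a good pair.

**Joining two components.** Suppose that positive meridians $\mu_1,\mu_2$ of different components have the same image $x$ under $\rho$.

Concatenate the paths that join these meridians to the base point. Since $d\ge3$, general position turns the result into an embedded arc between the two components, with interior disjoint from $L$. Move the base point onto the arc. A small ball $B$ around the arc meets $L$ in two standard $(d-2)$-discs, and $\pi_1(B\setminus L)$ is generated by $\mu_1$ and $\mu_2$. So on this group $\rho$ is given by
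$$g\longmapsto x^{\operatorname{lk}(g,\,L\cap B)}.$$

Replace the two discs by a tube $S^{d-3}\times I\subset B$ with the same boundary, chosen to respect the co-orientations. This is the ambient connected sum along the arc. The new link $L'$ has one component fewer.

Define $\rho'$ to agree with $\rho$ outside $B$, and to be $g\mapsto x^{\operatorname{lk}(g,\,L'\cap B)}$ inside $B$. The two definitions agree on loops in the connected space $\partial B\setminus L$. Indeed, both linking numbers there equal the linking number in $\partial B$ with $L\cap\partial B$. By van Kampen's theorem, $\rho'$ is well defined.

Since $r_*(x)=1$ and $B$ is simply connected, $(L',\rho')$ is a good pair. The homomorphisms $\rho$ and $\rho'$ have the same image, because $x$ is already the image of a loop in $\partial B\setminus L$. Every component of $L'$ has a positive meridian outside $\operatorname{int}B$. Such a loop is also a positive meridian of $L$, with the same image in $Q$.

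*Proof of Theorem 8.* Start with any good pair, and choose one positive meridian for each component. By Lemma 10, their images lie in a nonempty coherent set $\Omega$. Add one sphere for each element of $\Omega$. The images of all positive meridians are now conjugate to one another *within the image of $\rho$*.

Suppose that there are at least two components. A conjugate of a positive meridian is a positive meridian of the same component. So we can choose positive meridians of two different components with equal images. Join those components. The images of all positive meridians remain conjugate within the image of the new homomorphism.

Repeating this gives a good pair whose link is nonempty and connected. ∎

### 6.4. Proofs of Theorems B and C

Theorem B follows from Theorem 8 and Lemma 2(3).

For Theorem C, take $L$ from Theorem 8, and let $\psi$ and $\Theta$ be as in the statement. By general position, the inclusion $M_0\to M$ is homotopic rel $\partial M$ to a map into $M\setminus\Theta$. So $\pi_1M_0\to\pi$ factors through $\pi_1(M\setminus\Theta)$. A non-injective lift of $\psi$ to $\pi_1M_0$ would therefore give a non-injective lift to $\pi_1(M\setminus\Theta)$. Hence $\psi$ is admissible, and all its lifts to $\pi_1(M\setminus L)$ are injective.

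Finally, let $d=3$, and suppose that $\Theta\subset\operatorname{int}M$ is a filling 1-complex for one of the two definitions. Let $\psi$ be induced by a spine of that type disjoint from $L$. Every lift of $\psi$ to $\pi_1(M\setminus\Theta)$ is realised by an embedded graph in $M\setminus\Theta$. That graph is again a spine, because being a spine depends only on $\psi$. This is clear for (a), and it is Lemma 1 for (b).

So all lifts of $\psi$ to $\pi_1(M\setminus\Theta)$ are injective. By the first part, so are all lifts to $\pi_1(M\setminus L)$. Thus the knot $L$ is filling. The converse holds because a knot is a 1-complex. ∎
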